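\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ni}{\mathcal{N}_i}

\begin{document}
\begin{frontmatter}

\title{Causation Entropy Identifies Deterministic Chaotic Networks\\ from One Coarse-Grained Orbit of Logarithmic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causation entropy was introduced to infer the couplings of deterministic chaotic maps from binned time series, but its existing theory does not cover that setting. We prove that its iterative evaluation with ordinary histograms recovers, with high probability, every edge of a sparse network of $N$ expanding maps and no other. One noiseless orbit of length $O(\log N+1/\epsilon)$ suffices, where $\epsilon$ is the coupling strength. The maps and coupling functions are unknown, and no faithfulness, stationarity, ergodicity or mixing is assumed. The order $\log N$ is optimal, and a quadratic variant makes the constant polynomial in the in-degree. The results extend to dominance of neighbors, to blinking edges, and to logistic networks with arbitrarily small noise.
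\end{abstract}
\end{frontmatter}

\section{Introduction}
Deciding which parts of a system act directly on which others, using only recordings of their states, is a basic task across the sciences. Granger's test~\cite{Granger} and transfer entropy~\cite{Schreiber} address it for pairs of processes. Sun and Bollt~\cite{SB} showed by simulating three coupled logistic maps that pairwise tests report false links in networks. They proposed to condition iteratively on the nodes already found, and called the resulting measure \emph{causation entropy} (see also~\cite{Runge}). They left the reliable treatment of large networks as a challenge.

Sun, Taylor and Bollt~\cite{STB} added a removal step and proved the procedure correct, given exact entropies of a stationary Markov process with continuous distributions. They assume \emph{faithfulness}: each parent is informative under every conditioning set. This theory does not reach the deterministic systems of~\cite{SB}. There the differential entropy of a node given its parents is $-\infty$, and binning in general destroys the Markov property, which produces spurious information transfer~\cite{Smirnov}. Finite-sample results for directed information~\cite{Quinn}, greedy conditional entropy~\cite{BC} and additive autoregression~\cite{ZR} concern stochastic models that forget their past.

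For deterministic networks there are reconstruction methods based on mean-field reduction~\cite{Eroglu,Topal}. The strongest guarantee we know is that of Pereira, Roque dos Santos and van Strien~\cite{EBP}, who recover a node of degree $d$ from $O(d^2\log N)$ time steps. They use real-valued data and assume that the dynamics lies in a known polynomial library, mixes exponentially, and has a physical measure close to a product measure.

In this paper we prove recovery from $O(\log N)$ binned time steps with none of these three assumptions and without faithfulness (Theorems~\ref{thm:1} and~\ref{thm:2}). The dynamical input is an expansion inequality, which we verify for explicit families. Its main consequence is that the histograms of a short orbit, whether or not they converge, lie close to those of \emph{some} density of bounded variation. We show that causation entropy separates parents from other nodes under \emph{every} such density. Neither the threshold nor the coefficient of $\log N$ deteriorates as the coupling tends to zero.

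\section{Information Theory and Network Dynamics}
This section fixes the model and the estimator. Logarithms are natural.

\subsection{Network Dynamics as an Evolution of Densities}
Consider
\begin{equation}
x_{t+1}=F(x_t,\omega_t),\qquad x_t\in[0,1]^N ,
\end{equation}
where $x_0$ has density $\rho_0$ and the $\omega_t$ are independent, identically distributed and independent of $x_0$. Our main case is the deterministic one, in which $F$ does not depend on $\omega$. The \emph{transfer operator} $P$ sends the density of $x_t$ to that of $x_{t+1}$.

Extend densities by zero to $\mathbb{R}^N$, and write $\|\rho\|$ for the $L^1$ norm. Let $V_j(\rho)$ be the total mass of the measure $|\partial_j\rho|$. Equivalently, $V_j(\rho)$ is the variation ``$\var$'' of $\rho$ along a line in direction $j$, integrated over all such lines. On each line $\sup\rho\le\frac12\var\rho$, so $V_j(\rho)\ge2\|\rho\|$.

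We make three assumptions, with constants $d,L,A\ge1$, $\nu\in(0,1]$, $\kappa\in(0,1)$, $\beta$, and a \emph{coupling scale} $\tau\in(0,1]$.

\medskip\noindent\textbf{(A1) Sparse pairwise coupling.} The component $F^{(i)}$ depends on $x$ only through $x^{(i)}$ and a set $\Ni\not\ni i$ of at most $d$ \emph{parents}. Its mean over $\omega$ is
\begin{equation}
\bar F^{(i)}(x)=f_i(x^{(i)})+\sum_{j\in\Ni}g_{ij}(x^{(i)},x^{(j)}).
\end{equation}
This function is $L$-Lipschitz in $x^{(i)}$, each $g_{ij}(u,\cdot)$ is $L\tau$-Lipschitz, and $|F^{(i)}-\bar F^{(i)}|\le L\tau$.

\medskip\noindent\textbf{(A2) No plateaus.} For $j\in\Ni$, $u\in[0,1]$ and $c\in\mathbb{R}$, the set $\{v\in[0,1]:|g_{ij}(u,v)-c|\le\nu\tau\}$ has length at most $1/(2\beta)$.

\medskip\noindent\textbf{(A3) Expansion.} For each $t\ge1$ there is a nonnegative matrix $M(t)$, with column sums at most $A\kappa^t$ and off-diagonal entries at most $\tau A\kappa^t$, such that for all $j$ and all $\rho\ge0$ of bounded variation
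\begin{equation}\label{eq:LY}
V_j(P^t\rho)\le\sum_kM_{kj}(t)V_k(\rho)+\beta\|\rho\| .
\end{equation}
Moreover $AV_j(\rho_0)\le\beta$ for all $j$. In particular $\beta\ge2$.

\medskip
Equation~\eqref{eq:LY} is a Lasota--Yorke inequality~\cite{LY} in the coordinatewise form used by Keller and Liverani~\cite{KL}. Such inequalities do not imply mixing, and are compatible with phase transitions~\cite{BK}.

\subsection{Information-Theoretical Measures: Binned Causation Entropy}
Fix a target node $i$. We divide its state space into $b$ equal bins and that of every other node into $a$ equal bins. Throughout,
\begin{equation}\label{eq:bins}
q:=\tau b\ge\frac{12(d+2)L}{\nu},\qquad q\le a\le b .
\end{equation}
The choice $a=b$ gives the estimator of~\cite{SB}. Let $Z^{(j)}$ be the midpoint of the bin containing $x^{(j)}$, and let $Z^{(S)}=(Z^{(j)})_{j\in S}$. Let $Y$ be the midpoint of the bin containing $F^{(i)}(x,\omega)$. Along an orbit we write $Z_t$ and $Y_t=Z^{(i)}_{t+1}$.

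\begin{mydef}[Causation entropy~\cite{SB}]
For a set $S\ni i$,
\[
C_{j\to i|(S)}=H(Y|Z^{(S)})-H(Y|Z^{(S)},Z^{(j)}).
\]
We write $C^\rho$ when $x$ has density $\rho$, and $\hat C$ when the entropies are computed from the histogram of $(Z_t,Y_t)$, $0\le t<T$.
\end{mydef}

By (A1), once $Z^{(i)}$ is known, $F^{(i)}$ is confined to an interval of length $L/b+(d+2)L\tau$. Hence $Y$ has at most
\[
n=\lceil(d+5)Lq\rceil
\]
possible values, which we call \emph{admissible} for $Z^{(i)}$. All our conditioning sets contain $i$, so $Y$ can be relabeled as a variable with $n$ values.

For a variable with $n$ values, changing the joint law by at most $s\le1/2$ in total variation changes its conditional entropy by at most
\[
\Delta(s)=s\log n-s\log s-(1-s)\log(1-s),
\]
whatever the size of the conditioning alphabet~\cite{AS}. A causation entropy therefore changes by at most $2\Delta(s)$.

For $j\in\Ni$ put $G_j=g_{ij}(Z^{(i)},Z^{(j)})-g_{ij}(Z^{(i)},0)$, so that $|G_j|\le L\tau$. Then
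\[
G^*:=\bar F^{(i)}(Z)=G_i+\sum_{j\in\Ni}G_j,
\]
where $G_i$ depends only on $Z^{(i)}$. With $s_0=\nu\tau/3$, we have
\begin{equation}\label{eq:dec}
Y=G^*+\xi+e,\qquad \E[\xi|x]=0,\quad|\xi|\le L\tau,\quad|e|\le s_0/8 .
\end{equation}
Here $\xi=F^{(i)}-\bar F^{(i)}$. The rounding error $e$ is at most $\frac{1+L}{2b}+\frac{dL\tau}{2a}\le\frac{(d+2)L\tau}{2q}$, and Eq.~\eqref{eq:bins} gives the stated bound.

\section{Measuring Information Transfer under a Regular Density}
\begin{mydef}[Regular density]
A function $\rho\ge0$ on $[0,1]^N$ is \emph{regular} (for the target $i$) if $\tau V_i(\rho)\le2\beta\|\rho\|$ and $V_j(\rho)\le2\beta\|\rho\|$ for all $j\ne i$.
\end{mydef}
Regular probability densities form a convex set. They need not be invariant, positive, or close to a product. In this section $\rho$ is any one of them, and $\|\cdot\|_2$ is the $L^2$ norm when $x$ has density $\rho$. Put
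\begin{equation}\label{eq:theta}
\eta=\frac{(d+1)\beta}{4q},\qquad\theta=\frac{\nu^4}{6000\,d^2L^4}.
\end{equation}

\subsection{Effect of Indirect Influence}
A node that is not a parent can reveal where the parents sit inside their bins. The resulting causation entropy need not vanish, but it is small.

\begin{lemma}\label{lem:false}
If $\eta\le1/4$ and $S\supset\Ni\cup\{i\}$, then $C^\rho_{j\to i|(S)}\le2\Delta(2\eta)$ for every $j$.
\end{lemma}
\begin{proof}
Let $\bar\rho$ be $\rho$ averaged over the bins of the coordinates in $\Ni\cup\{i\}$. On an interval $I$, a function differs from its mean by at most $\frac12|I|$ times its variation, in $L^1(I)$. Averaging contracts $L^1$, so
\[
\|\rho-\bar\rho\|\le\frac{V_i(\rho)}{2b}+\sum_{k\in\Ni}\frac{V_k(\rho)}{2a}\le\frac{(d+1)\beta}{q}=4\eta .
\]
The total variation distance is thus at most $2\eta$. Under $\bar\rho$, given their own bins, the coordinates in $\Ni\cup\{i\}$ are uniform and independent of all the others. Hence $C^{\bar\rho}_{j\to i|(S)}=0$, and the continuity bound finishes the proof.
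\end{proof}

\subsection{Effect of a Missing Parent}
We first show that the other nodes cannot imitate a parent.

\begin{lemma}\label{lem:spread}
If $j\in\Ni$ and the function $c(x)$ does not depend on $x^{(j)}$, then $\|G_j-c\|_2\ge s_0$.
\end{lemma}
\begin{proof}
Replacing $Z^{(j)}$ by $x^{(j)}$ changes $G_j$ by at most $L\tau/(2a)\le\nu\tau/2$. By (A2), the event $|G_j-c|\le\nu\tau/2$ therefore meets each line in direction $j$ in a set of length at most $1/(2\beta)$. Its probability is at most $\frac1{2\beta}\cdot\frac12V_j(\rho)\le\frac12$. So $\|G_j-c\|_2^2\ge\nu^2\tau^2/8\ge s_0^2$.
\end{proof}

The next lemma replaces faithfulness. An individual parent may be invisible for a given conditioning set, but the missing parents cannot all be invisible. Bresler~\cite{Bresler} used a principle of this kind for Ising models.

\begin{lemma}\label{lem:true}
If $i\in S$ and $J=\Ni\setminus S$ is nonempty, then $\max_{j\in J}C^\rho_{j\to i|(S)}\ge2\theta$.
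\end{lemma}
\begin{proof}
Let a tilde denote subtraction of the conditional mean given $Z^{(S)}$. Put $G=\sum_{j\in J}G_j$ and $s=\|\tilde G\|_2$. Lemma~\ref{lem:spread} gives $s\ge s_0$. Since $G^*-G$ is a function of $Z^{(S)}$, Eq.~\eqref{eq:dec} gives
\begin{equation}\label{eq:cov}
\E[\tilde Y\tilde G]=s^2+\E[e\tilde G]\ge\frac{s^2}2,\qquad
\|\tilde Y\|_2\le\frac{3s}2+L\tau\le\frac{9L}{2\nu}s .
\end{equation}

Fix $j\in J$. Let $p$ be the law of $(Z^{(S)},Z^{(j)},Y)$. Let $p'$ have the same $(Z^{(S)},Z^{(j)})$ and $(Z^{(S)},Y)$ marginals, with $Z^{(j)}$ and $Y$ independent given $Z^{(S)}$. Then $C^\rho_{j\to i|(S)}$ is the relative entropy of $p$ from $p'$, which is at least $\sum(\sqrt p-\sqrt{p'})^2$. The function $\psi=\tilde Y\tilde G_j$ has mean zero under $p'$, and $|\psi|\le L\tau|\tilde Y|$. By the Cauchy--Schwarz inequality,
\[
\E[\tilde Y\tilde G_j]=\sum\psi\,(\sqrt p+\sqrt{p'})(\sqrt p-\sqrt{p'})
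\le2L\tau\|\tilde Y\|_2\sqrt{C^\rho_{j\to i|(S)}} .
\]
Summing over $j\in J$ and using Eq.~\eqref{eq:cov},
\[
\max_{j\in J}\sqrt{C^\rho_{j\to i|(S)}}\ge\frac{\nu s}{18dL^2\tau}\ge\frac{\nu^2}{54dL^2}\ge\sqrt{2\theta}.\qedhere
\]
\end{proof}

\section{Measuring Information Transfer along a Single Orbit}
\subsection{Time Averages without Mixing}
Weighted transfer operators are a standard tool for limit theorems~\cite{BGK}, and asymptotic large deviation bounds that allow several equilibrium states go back to~\cite{Young}. We need a finite-time bound that is uniform in $N$ and $\tau$. Define
\begin{equation}\label{eq:m}
m=1+\left\lceil\frac{\log(40A^2na)}{\log(1/\kappa)}\right\rceil .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\varphi(Z,Y)$ take values in $[0,1]$, and let $\mu(\varphi)$ be the supremum of its mean over regular probability densities. For $0<\delta\le1/4$ and every $T$,
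\[
\mathrm{Prob}\Big(\frac1T\sum_{t<T}\varphi(Z_t,Y_t)\ge\mu(\varphi)+\delta\Big)\le e^{-2\delta^2T/m}.
\]
\end{lemma}
\begin{proof}
For a finite family $\{\rho_y\}$ of nonnegative functions put
\[
\mathcal V\{\rho_y\}=\max\Big(\tau\sum_yV_i(\rho_y),\ \max_{k\ne i}\sum_yV_k(\rho_y)\Big).
\]
A single function $u$ is regular exactly when $\mathcal V\{u\}\le2\beta\|u\|$. Sum Eq.~\eqref{eq:LY} over $y$, and treat the term $k=i$ separately when $j\ne i$. This gives
\begin{equation}\label{eq:family}
\mathcal V\{P^t\rho_y\}\le2A\kappa^t\,\mathcal V\{\rho_y\}+\beta\sum_y\|\rho_y\| .
\end{equation}

\emph{Step 1: reweighting.} Let $\lambda=4\delta\le1$ and let $u$ be regular. Start from $u$, weight each transition by $e^{\lambda\varphi(Z,Y)}$, and advance one step. The result is
\[
v=\sum_y\mathbf 1_y\,P(\psi_yu),\qquad
\psi_y=e^{\lambda\varphi(Z,y)}\,\mathbf 1\{y\text{ is admissible for }Z^{(i)}\},
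\]
where $\mathbf 1_y$ indicates that $x^{(i)}$ lies in bin $y$. Hoeffding's lemma gives
\begin{equation}\label{eq:mass}
\|u\|\le\|v\|\le e^{\lambda\mu(\varphi)+\lambda^2/8}\|u\| .
\end{equation}

\emph{Step 2: regularity returns after $m$ steps.} Take a line in direction $k$, divided into $r$ bins $I$, where $r=b$ if $k=i$ and $r=a$ otherwise. The two endpoint values of $u$ on $I$ add up to at most its variation inside $I$ plus twice its mean. Hence
\[
\sum_I\var(\mathbf 1_Iu)\le2\var u+2r\int u .
\]
On each $I$ the $\psi_y$ are constants smaller than $3$, and at most $n$ of them are nonzero. Integrating over lines and using $\tau b\le a$,
\[
\mathcal V\{\psi_yu\}\le3n(4\beta+2a)\|u\|\le9na\beta\|u\|,\qquad\sum_y\|\psi_yu\|\le3n\|u\| .
\]
Restricting a nonnegative integrable function on $\mathbb R$ to an interval does not increase its variation, so the factors $\mathbf 1_y$ increase no $V_k$. By Eq.~\eqref{eq:family} with $t=1$, we get $\mathcal V\{v\}\le20Ana\beta\|v\|$. Applying Eq.~\eqref{eq:family} again,
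\[
\mathcal V\{P^{m-1}v\}\le(40A^2na\,\kappa^{m-1}+1)\beta\|v\|\le2\beta\|v\| .
\]
Thus $P^{m-1}v$ is regular.

\emph{Step 3: iteration.} For $0\le r<m$, let $\Sigma_r$ be the sum of $\varphi(Z_t,Y_t)$ over the $T_r$ times $t<T$ with $t\equiv r\pmod m$. By (A3), $P^r\rho_0$ is regular. Starting from it, apply the map $u\mapsto P^{m-1}v$ a total of $T_r$ times. By the Markov property of $x_t$, the mass of the result is $\E e^{\lambda\Sigma_r}$. By Step 2 and Eq.~\eqref{eq:mass}, this is at most $\exp[T_r(\lambda\mu(\varphi)+\lambda^2/8)]$. H\"older's inequality now gives
\[
\E\exp\Big(\frac\lambda m\sum_r\Sigma_r\Big)\le\exp\Big[\frac Tm\Big(\lambda\mu(\varphi)+\frac{\lambda^2}8\Big)\Big],
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:shadow}
Suppose $\eta\le1/4$, $i\in U$ and $|U|\le K+1$. Except with probability $(1+1/\eta)^{nba^K}e^{-2\eta^2T/m}$, the histogram of $(Z^{(U)}_t,Y_t)$ is within $2\eta$ in total variation of the law of $(Z^{(U)},Y)$ under some regular probability density.
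\end{lemma}
\begin{proof}
The laws in question form a convex set on an alphabet of at most $nba^K$ letters. Suppose the histogram is at distance at least $2\eta$ from this set. By the minimax theorem, some $[0,1]$-valued $\varphi$ has time average at least $\mu(\varphi)+2\eta$. Round $\varphi$ down to multiples of $\eta$. This lowers the time average by at most $\eta$ and does not raise $\mu$. Now apply Lemma~\ref{lem:conc} to each of the at most $(1+1/\eta)^{nba^K}$ rounded functions.
\end{proof}

\subsection{Iterative Evaluation of Causation Entropy}
We use the procedure of~\cite{SB}, started from the target itself and followed by a removal step as in~\cite{STB}.
\begin{enumerate}
\item Set $S=\{i\}$. While some $j\notin S$ has $\hat C_{j\to i|(S)}\ge\theta$, add a maximizing $j$ to $S$.
\item Output the nodes $j\in S\setminus\{i\}$ with $\hat C_{j\to i|(S\setminus\{j\})}\ge\theta$.
\end{enumerate}
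Since $\Delta(2\eta)=O(q^{-1}\log q)$, there is $q_0=q_0(d,L,\nu,\beta)\ge12(d+2)L/\nu$ such that $\eta\le1/4$ and $\Delta(2\eta)\le\theta/5$ for all $q\ge q_0$.

\begin{theorem}\label{thm:1}
Assume (A1)--(A3) and $q_0\le q\le a\le b$. Put $K=\lfloor\theta^{-1}\log n\rfloor+d$, and let $\gamma\in(0,1)$. If
\begin{equation}\label{eq:T}
T\ge\frac m{2\eta^2}\Big[(K+1)\log N+\log\frac1\gamma+nba^K\log\Big(1+\frac1\eta\Big)\Big],
\end{equation}
then with probability at least $1-\gamma$ the procedure outputs $\Ni$ for every $i$. It evaluates $O(KN^2)$ causation entropies in total.

In particular, with $b=\lceil q_0/\tau\rceil$ and $a=\lceil q\rceil$ it suffices that
\begin{equation}\label{eq:main}
T\ge C_*\Big(\log\frac N\gamma+\frac1\tau\Big),
\end{equation}
where $C_*$ depends only on $d,L,\nu,\beta,A,\kappa$.
\end{theorem}
\begin{proof}
There are at most $N^{K+1}$ pairs $(i,U)$ with $i\in U$ and $|U|\le K+1$. By Eq.~\eqref{eq:T}, the conclusion of Lemma~\ref{lem:shadow} holds for all of them with probability at least $1-\gamma$. Assume this, and fix $i$.

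The empirical entropy of $Y$ given $Z^{(S)}$ starts at no more than $\log n$, stays nonnegative, and drops by at least $\theta$ at each addition (as in~\cite{Netrapalli}). So there are at most $K-d$ additions.

Let $S$ be the set at the end of step 1, and put $U=S\cup\Ni$. Then $|U|\le K+1$. Let $\rho$ be the regular density supplied for $U$. Every causation entropy involving only nodes of $U$ satisfies $|\hat C-C^\rho|\le2\theta/5$.

If $S$ missed a parent, Lemma~\ref{lem:true} would give $j\in\Ni\setminus S$ with $\hat C_{j\to i|(S)}\ge8\theta/5$, and step 1 would not have stopped. Thus $S\supset\Ni$.

In step 2, a parent $j$ is the only parent missing from $S\setminus\{j\}$, so it scores at least $8\theta/5$ by Lemma~\ref{lem:true}. Any other node scores at most $4\theta/5$ by Lemma~\ref{lem:false}. The output is therefore $\Ni$.

For the last statement, $q\in[q_0,q_0+1]$, so $n,a,m,K$ and $1/\eta$ are bounded independently of $N$ and $\tau$.
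\end{proof}

With equal bins ($a=b$) and the same $b$, Eq.~\eqref{eq:T} still gives $T=O(\log N)$ for each fixed $\tau$.

\subsection{A Quadratic Variant with Polynomial Dependence on the Degree}
The factor $a^K$ in Eq.~\eqref{eq:T} is the exponential cost of binning noted in~\cite{SB}. It disappears if conditional entropy is replaced by the squared error of an additive predictor.

Let $B=dL\tau$. For $S\ni i$, let $\mathcal G_S$ consist of the functions
\[
G=u_i(Z^{(i)})+\sum_{j\in S\setminus\{i\}}u_j(Z^{(i)},Z^{(j)}),\qquad\sum_{j\in S\setminus\{i\}}\|u_j\|_\infty\le B .
\]
Define
\[
\hat R(G)=\frac1T\sum_{t<T}(Y_t-G(Z_t))^2,\qquad R(S)=\min_{G\in\mathcal G_S}\hat R(G),
\]
and $Q_{j\to i|(S)}=R(S)-R(S\cup\{j\})$. Each $R(S)$ is the value of a convex quadratic program.

Starting from $S=\{i\}$, add a node $j\notin S$ maximizing $Q_{j\to i|(S)}$. Do this $K'=\lceil72d^2L^2/\nu^2\rceil$ times, or until no node is left. Then output the nodes $j\in S\setminus\{i\}$ with $Q_{j\to i|(S\setminus\{j\})}\ge s_0^2/3$.

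\begin{theorem}\label{thm:2}
Assume (A1)--(A3) and Eq.~\eqref{eq:bins}. There is an absolute constant $C_0$ such that this procedure outputs every $\Ni$ with probability at least $1-\gamma$ whenever
\[
T\ge C_0\,mK'^2\Big[K'\log N+\log\frac1\gamma+K'ab\log K'\Big].
\]
With the smallest $b$ and $a$ allowed by Eq.~\eqref{eq:bins}, this is a bound of the form~\eqref{eq:main} whose constant is polynomial in $d$, $L/\nu$, $\log A$ and $1/(1-\kappa)$.
\end{theorem}
\begin{proof}
Put $D(S)=R(S)-\hat R(G^*)$. If $S\supset\Ni$, then $G^*\in\mathcal G_S$, so $D(S)\le0$.

\emph{Upper bound.} This is the standard Frank--Wolfe argument~\cite{SSZ}. Suppose $\Ni\ne\varnothing$, and let $\hat G$ attain $R(S)$. The functions $H_j=G_i+|\Ni|G_j$, $j\in\Ni$, have average $G^*$ and satisfy $|H_j-G_i|\le B$. For $\alpha\in[0,1]$, the function $(1-\alpha)\hat G+\alpha H_j$ lies in $\mathcal G_{S\cup\{j\}}$. Averaging its error over $j\in\Ni$ and using convexity,
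\[
\min_jD(S\cup\{j\})\le(1-\alpha)D(S)+\alpha^2B^2 .
\]
Take $\alpha=2/(k+2)$ after $k$ additions. Induction gives $D\le4B^2/(k+2)$ after $k\ge1$ additions. Since $K'\ge8B^2/s_0^2$, the final set has $D(S)<s_0^2/2$.

\emph{Lower bound.} By Eq.~\eqref{eq:dec}, $|Y-G^*|\le2B$ and $|Y-G_i|\le3B$. An optimal value of $u_i$ is a time average of $Y-\sum_{j\ne i}u_j$, so we may restrict $\mathcal G_S$ to $|u_i-G_i|\le4B$. Then $|Y-G|\le8B$, and
\[
\varphi_G=(Y-G)^2-(Y-G^*)^2\in[-4B^2,64B^2].
\]
(We truncate $\varphi_G$ to this range at pairs $(Z,Y)$ that cannot occur.) Under a regular probability density, with $s=\|G-G^*\|_2$, Eq.~\eqref{eq:dec} gives
\[
\E\varphi_G\ge s^2-ss_0/4\ge-s_0^2/64 .
\]
If $S$ misses a parent, then $s\ge s_0$ by Lemma~\ref{lem:spread}, and so $\E\varphi_G\ge3s_0^2/4$.

Let $|S|\le K'+1$. Round the entries of the tables $u_i-G_i$ and $u_j$ toward zero, to multiples of $s_0^2/[256B(K'+1)]$. This preserves the constraints and changes $\hat R(G)$ by at most $s_0^2/16$. There are at most $2K'ab$ entries, each with at most $K'^4$ rounded values.

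Apply Lemma~\ref{lem:conc} to $(64B^2-\varphi_G)/(68B^2)$ with $\delta=1/(136K')$, noting that $68B^2\delta\le s_0^2/16$. Take a union bound over $i$, $S$ and the rounded $G$. The failure probability is at most $N^{K'+1}K'^{\,8K'ab}e^{-2\delta^2T/m}$, which is at most $\gamma$ for a suitable $C_0$. Outside this event, every such $S$ satisfies
\[
D(S)\ge-\tfrac9{64}s_0^2,\qquad\text{and}\qquad D(S)\ge\tfrac58s_0^2\ \text{ if }S\not\supset\Ni .
\]

The final set therefore contains $\Ni$. The score $D(S\setminus\{j\})-D(S)$ is at least $\frac58s_0^2$ for a parent and at most $\frac9{64}s_0^2$ for any other node.
\end{proof}

\subsection{Example: Coupled tent maps}
Consider the network equation of~\cite{SB},
\begin{equation}\label{eq:net}
x^{(i)}_{t+1}=f(x^{(i)}_t)+\epsilon\sum_{j\ne i}c_{ij}\big[f(x^{(j)}_t)-f(x^{(i)}_t)\big],\qquad c_{ij}\ge0,\quad\sum_{j\ne i}c_{ij}\le1,
\end{equation}
with the tent map $f(x)=1-|2x-1|$, which is conjugate to the logistic map. Suppose that all nonzero weights are at least $c_0$, and put $\chi=\max(1,\max_j\sum_ic_{ij})$.

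\begin{proposition}\label{prop:tent}
If $0<\epsilon\chi\le1/10$ and $x_0$ is uniform, then (A1)--(A3) hold with $\tau=\epsilon$, $d=\lfloor1/c_0\rfloor$, $L=2$, $\nu=c_0/320$, $A=40$, $\kappa=0.98$ and $\beta=80$. Hence $T=O(\log(N/\gamma)+1/\epsilon)$ suffices, with a constant depending only on $c_0$.
\end{proposition}
\begin{proof}
(A1) is immediate. The tent map preserves length, so the set in (A2) has length at most $2\nu/c_0=1/160$.

For (A3), slope $2$ is the borderline case of the usual one-step estimate, so we use a weight. Let $h=1+f/2$ and $V_j^*(\rho)=\int h(x^{(j)})\,d|\partial_j\rho|$. Then $V_j\le V_j^*\le\frac32V_j$. Write the dynamics as $x\mapsto Wf(x)$, with $f$ applied to each coordinate, so that $P=P_WP_f$.

\emph{The local map.} In one dimension $P_fu(y)=\frac12[u(y/2)+u(1-y/2)]$ on $(0,1)$. Counting the jumps at $0$ and $1$,
\[
\int h\,d|(P_fu)'|\le\frac12\int_{x\ne1/2}h(f(x))\,d|u'|+\frac{u(\frac12-)+u(\frac12+)}2 .
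\]
We have $u(\frac12-)=4\int_{1/4}^{1/2}u\,dx+\int_{(1/4,1/2)}(4x-1)\,du$, and symmetrically on the right. The total coefficient of $d|u'|$ at $x\in[0,\frac12)$ is therefore at most
\[
\tfrac12\big[h(2x)+\max(4x-1,0)\big]=\tfrac12+x\le\tfrac23h(x),
\]
and likewise on $(\frac12,1]$. Applying $f$ to the other coordinates does not increase $V_j^*$. Hence
\[
V_j^*(P_f\rho)\le\tfrac23V_j^*(\rho)+2\|\rho\| .
\]

\emph{The coupling.} The diagonal entries of $W$ are at least $1-\epsilon$. The Neumann series then gives, entrywise,
\begin{equation}\label{eq:neumann}
|W^{-1}|\le\frac I{1-\epsilon}+E,\qquad E=\sum_{k\ge1}\frac{\epsilon^k[c_{ij}]^k}{(1-\epsilon)^{k+1}} .
\end{equation}
The row sums of $E$ are at most $1.39\epsilon$, and its column sums are at most $0.139$. By the chain rule,
\[
V_j^*(P_W\rho)\le\sum_k|(W^{-1})_{kj}|\int h\big((Wx)^{(j)}\big)\,d|\partial_k\rho| .
\]
Since $|(Wx)^{(j)}-x^{(j)}|\le\epsilon$, we have $h((Wx)^{(j)})\le(1+\epsilon)h(x^{(j)})$. Also $h((Wx)^{(j)})\le\frac32h(x^{(k)})$ for every $k$. Use the first bound on the term $I/(1-\epsilon)$ and the second on $E$. Combined with the local estimate, this gives
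\begin{equation}\label{eq:onestep}
V_j^*(P\rho)\le\sum_kM_{kj}V_k^*(\rho)+3\|\rho\|,\qquad M=\frac{2(1+\epsilon)}{3(1-\epsilon)}I+E .
\end{equation}

\emph{Iteration.} The row and column sums of $M$ are at most $0.96$. Iterating gives Eq.~\eqref{eq:LY} with $M(t)=\frac32M^t$ and additive constant $75$. By the binomial expansion, the off-diagonal entries of $M(t)$ are at most $\frac32\cdot1.39\,\epsilon\,t\,(0.96)^{t-1}\le40\epsilon(0.98)^t$. Finally, $AV_j(\rho_0)=80$.
\end{proof}

The logarithm cannot be improved in this family, by any method.

\begin{proposition}\label{prop:lower}
In Eq.~\eqref{eq:net} with the tent map and uniform $x_0$, let the only edge be $c_{1J}=1$, with $J$ uniform on $\{2,\dots,N\}$. Suppose that for $0\le t\le T$ a method sees node $1$ through $b$ equal bins and all other nodes exactly. Then it finds $J$ with probability at most $2b^28^T/(N-1)$.
\end{proposition}
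\begin{proof}
The pair $(x^{(1)},x^{(J)})$ evolves by a map that is $2$-Lipschitz in the maximum norm and is the same for every $J$. Cover the unit square by $(b2^T)^2$ squares of side $2^{-T}/b$. For initial conditions in one square, each $x^{(1)}_t$ falls in at most two bins. So node $1$ can produce at most $(b2^T)^22^{T+1}=2b^28^T$ symbol sequences. The other orbits, and any internal randomness of the method, are independent of $J$. Given them, the method has at most $2b^28^T$ possible answers.
\end{proof}

Thus for $1/\log N\le\epsilon\le1/10$, the necessary orbit length at our resolution is $\Theta(\log N)$, with constants independent of $\epsilon$.

\subsection{Example: Dominance of neighbors}
The coupling need not be weak. Let each local map $f_j$ be continuous, and $C^2$ with $|f_j'|\ge\Lambda$ on branches of length at least $\ell$. Assume uniform bounds on $f_j'$ and $f_j''$. The classical estimate~\cite{LY}, applied line by line, is
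\[
V_j(P_f\rho)\le\frac2\Lambda V_j(\rho)+\Big(\frac{2\sup|f_j''|}{\Lambda^2}+\frac2{\Lambda\ell}\Big)\|\rho\| .
\]
Let $x_{t+1}=Wf(x_t)$, where $W$ is an invertible stochastic matrix whose nonzero off-diagonal entries are at least $c_0$. The chain rule gives $V_j(P_W\rho)\le\sum_k|(W^{-1})_{kj}|V_k(\rho)$. Suppose that
\[
\frac2\Lambda\max_j\sum_k|(W^{-1})_{kj}|\le\kappa<1 .
\]
Then (A3) holds for uniform $x_0$, with $A=\tau=1$, $M(t)=(2|W^{-1}|/\Lambda)^t$ and $\beta$ independent of $N$. (A1) is clear. The set in (A2) has length at most $2\nu/(\Lambda\ell c_0)$, so (A2) holds for small $\nu$.

For a directed ring or a bidirectional pair in Eq.~\eqref{eq:net}, the condition holds whenever $\epsilon>0$ and $\Lambda|1-2\epsilon|>2$. This includes $\epsilon=1$, where each node is determined entirely by its neighbor.

The class also contains systems that are not ergodic. Take the continuous zigzag map with slopes $\pm3$ that sends each half of $[0,1]$ onto itself, on a ring with $\epsilon<1/6$. Both $[0,\frac12]^N$ and $[\frac12,1]^N$ are invariant, and Theorems~\ref{thm:1} and~\ref{thm:2} still apply.

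\subsection{Example: Logistic maps and anticipatory couplings}\label{sec:logistic}
Let $f(x)=4x(1-x)$ in Eq.~\eqref{eq:net}, with any $\epsilon\in(0,1]$ and any graph whose nonzero weights are at least $c_0$. The input $f(x^{(j)})$ may be replaced by the anticipatory input $(1-\alpha)f(x^{(j)})+\alpha f(f(x^{(j)}))$, $\alpha\in[0,1]$, of~\cite{SB}. Call the resulting map $F_0$. Add noise of any size $\sigma\in(0,1)$:
\[
x_{t+1}=(1-\sigma)F_0(x_t)+\sigma\omega_t,\qquad\omega_t\text{ uniform on }[0,1]^N .
\]
Given $x_t$, the next state is uniform on a cube of side $\sigma$. So (A3) holds for uniform $x_0$ with $M(t)=0$, $A=\tau=1$ and $\beta=2/\sigma$. (A1) holds with $L=16$. The input is a nonconstant polynomial, so (A2) holds for small $\nu$ depending only on $\epsilon,c_0,\alpha,\sigma$.

The network is therefore recovered from $O(\log N)$ steps. This includes the values of $\epsilon$ at which the noiseless maps synchronize, and there is no restriction on out-degrees.

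\section{Information Transfer in Time-Dependent Networks}
Now replace $c_{ij}$ in Eq.~\eqref{eq:net} by random weights $c_{ij}(t)\in[0,c_{ij}]$, with $\E c_{ij}(t)\ge c_0$ whenever $c_{ij}>0$. The weight matrices are independent and identically distributed in time and are not observed. Different edges may be correlated arbitrarily. This includes the blinking networks of~\cite{SB}.

\begin{proposition}
Proposition~\ref{prop:tent} holds for these networks with the same constants, and so do the conclusions of Section~\ref{sec:logistic}. The graph recovered is the baseline graph $\{c_{ij}>0\}$.
\end{proposition}
\begin{proof}
The mean map is Eq.~\eqref{eq:net} with weights $\E c_{ij}(t)$, and each realization differs from it by at most $\epsilon$ in every coordinate. This gives (A1) and (A2) as before. Every realization of $W$ satisfies $|(Wx)^{(j)}-x^{(j)}|\le\epsilon$ and Eq.~\eqref{eq:neumann} with the baseline matrix $E$. Hence it satisfies Eq.~\eqref{eq:onestep}. Since $V_j^*$ is convex, so does the averaged operator $P$. In Section~\ref{sec:logistic}, the verification of (A3) used only the added noise.
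\end{proof}

\section{Discussion and Conclusion}
We have shown that binned causation entropy identifies the couplings of large deterministic expanding networks from one orbit whose length is of the optimal order in $N$. Expansion supplies the two properties that earlier theory assumed. It keeps densities nearly flat inside bins, which gives an approximate Markov property. It also prevents any node from being a function of the others, which together with pairwise coupling replaces faithfulness. The argument never requires the empirical distributions to converge.

The results have limits. They do not cover the \emph{noiseless} logistic networks simulated in~\cite{SB}. Some restriction is unavoidable there, since synchronized nodes cannot be told apart, but the unsynchronized case remains open. Our deterministic examples bound the weighted out-degree. The bins and thresholds must be chosen from the constants in (A1)--(A3).

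The constants are also far too large to guide practice. They are exponential in a power of $d$ in Theorem~\ref{thm:1}, and the polynomial in Theorem~\ref{thm:2} has higher degree than the $d^2$ obtained in~\cite{EBP} for a known library. We have not determined whether the term $1/\epsilon$ is optimal.

\end{document}
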